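\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hor}{\theta^{hor}}
\newcommand{\ver}{\theta^{ver}}
\newcommand{\dhor}{\delta^{hor}}
\newcommand{\dver}{\delta^{ver}}
\newcommand{\Hlim}{H_{\sigma,\gamma}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{A frustrated spin system with ferromagnetic boundary data:\\ Short proofs of the continuum limit and of the full scaling law}
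\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $J_1$-$J_3$ model on a square lattice, with parallel spins prescribed on one side of the sample. Ginster, Koser and Zwicknagl identified its $\Gamma$-limit at the transition from helimagnet to ferromagnet, and they estimated its minimal energy. We give short, self-contained proofs of both theorems. Compactness is deduced from Korn's inequality, recovery sequences are point samples corrected on the boundary, and all competitors are given by closed formulas. The lower bound comes from averaging the circulation over rectangles. It holds for all parameters, and so it also settles the scaling in the vortex regime, which their work left open.
\end{abstract}

\section{Introduction}

In the $J_1$-$J_3$ model, every site of a square lattice of spacing $\eps$ carries a unit vector $u_{i,j}\in\mathbb S^1$, and the interaction energy is
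\begin{equation}\label{eq:J1J3}
\sum_{i,j}\Big(-\alpha^{hor}u_{i,j}\cdot u_{i+1,j}-\alpha^{ver}u_{i,j}\cdot u_{i,j+1}+u_{i,j}\cdot u_{i+2,j}+u_{i,j}\cdot u_{i,j+2}\Big).
\end{equation}
Write $\alpha^{hor/ver}=4(1-\delta^{hor/ver})$ with $\delta^{hor/ver}\in(0,1)$. In a ground state the spins turn by $\pm\arccos(1-\delta^{hor/ver})$ from one site to the next. Transitions between the two senses of rotation were analyzed by Cicalese and Solombrino \cite{CS} for chains, and by Cicalese, Forster and Orlando \cite{CFO} in the plane. No ground state is constant along a side of the sample, so prescribing such boundary values costs energy. Ginster, Koser and Zwicknagl \cite{GKZ} proved two main theorems about this situation, a $\Gamma$-convergence result and a scaling law. We reprove both, see Theorems \ref{thm:gamma} and \ref{thm:scaling}. Apart from Korn's inequality and the basic theory of Sobolev spaces, no outside result is used. Comparisons with \cite{GKZ} refer to its arXiv version.

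\medskip
{\bf Gamma-convergence.}
Following \cite{CS,CFO,GKZ}, we describe spin fields by chirality variables. These works then expand the energy into a double-well term and a gradient term, whose coefficient can be negative at large angles. We split each summand into its real and imaginary part instead. This gives an exact sum of two squares, see \eqref{eq:f}.

The energy controls only the pure second differences of the phase. In \cite{GKZ} the mixed derivative is recovered by an extension operator and elliptic regularity. An estimate of this kind is classical \cite{Smi}. Here it is Korn's inequality for the field $(w,-z)$, applied to the piecewise affine interpolants of \cite{GKZ}.

The recovery sequence in \cite{GKZ} is built for smooth fields and extended by density. The periodicity conditions of the problem are nonlinear, however, and neither mollification nor sampling preserves them in general. We sample an arbitrary admissible $W^{2,2}$ potential and observe that these conditions fail by so little that they can be restored by changing boundary values only. Thus the constrained class never has to be approximated by smooth fields.

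\medskip
{\bf Scaling laws.}
The three competitors in \cite{GKZ} are a ferromagnet, a branched pattern going back to Ginster and Zwicknagl \cite{GZ}, and a row of vortices. We keep these patterns, but we prescribe the spins and not their angular increments, so that no compatibility condition has to be checked. The branched phase is essentially an $\ell^1$-distance function. Such functions are known to provide solutions of $|\partial_1\Phi|=|\partial_2\Phi|=1$, see for example \cite{CC}.

The lower bound in \cite{GKZ} is obtained for parameters where vortices can be excluded, and for $\delta$ bounded away from zero. Its guiding idea, which comes from \cite{GZ} and which we retain, is that a column at distance $x$ from the boundary carries energy proportional to $1/x$. The closest later work is by Ginster \cite{Gin}. He proves a full scaling law for a continuum model with vortices and more general boundary data, using among other tools a ball construction, and he expects that his method can be adapted to the lattice. As in \cite{Gin}, we apply Stokes' formula to rectangles attached to the boundary. We then simply sum over all vertical translates of the rectangle. This replaces the coarea formula, the choice of level sets and the case distinctions of \cite{GKZ}, and it needs no ball construction. Vortices contribute a single extra term, which yields the matching lower bound for all parameters.

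\medskip
{\bf Outline.}
Section \ref{sec:model} contains the setting and the two theorems, and Section \ref{sec:prelim} three auxiliary lemmas. The theorems are proved independently of each other in Sections \ref{sec:gamma} and \ref{sec:scaling}.

\section{The mathematical model and main results}\label{sec:model}

\subsection{Notation}
Let $\Omega:=[0,1)^2$ and $\eps\in(0,1/2)$, and let $N\ge2$ be the largest integer with $N\eps<1$. The points of $\Omega\cap\eps\Z^2$ are indexed by $\{0,\dots,N\}^2$. For a function $g$ on a subset of these indices we put
\[
D_1g_{i,j}:=\frac{g_{i+1,j}-g_{i,j}}{\eps},\qquad D_2g_{i,j}:=\frac{g_{i,j+1}-g_{i,j}}{\eps}
\]
wherever the right-hand sides make sense. We also regard $g$ as the function on $\R^2$ that equals $g_{i,j}$ on the cell $[i\eps,(i+1)\eps)\times[j\eps,(j+1)\eps)$ if $g_{i,j}$ is defined, and vanishes elsewhere. Differences are always formed before this extension. Functions on $\Omega$ are extended by zero as well. The norm of $L^r=L^r(\R^2)$ is denoted by $\|\cdot\|_r$, so that $\|g\|_r^r=\eps^2\sum|g_{i,j}|^r$.

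The constants $c,C>0$ may change from line to line. They are universal, except in Section \ref{sec:gamma}, where they are independent of $n$. We write $a\sim b$ if $cb\le a\le Cb$.

\subsection{Spin fields, angles and vortices}
Identify $\R^2$ with $\mathbb C$. Let $\Sz$ be the set of spin fields $u\colon\{0,\dots,N\}^2\to\mathbb S^1$ with $u_{0,j}=\ii$ for all $j$. The angles $\hor_{i,j},\ver_{i,j}\in[-\pi,\pi)$ of $u$ are defined by
\[
u_{i+1,j}=e^{\ii\hor_{i,j}}u_{i,j},\qquad u_{i,j+1}=e^{\ii\ver_{i,j}}u_{i,j}.
\]
In particular $\ver_{0,j}=0$. The circulation around a cell satisfies
\begin{equation}\label{eq:circ}
\hor_{i,j}+\ver_{i+1,j}-\hor_{i,j+1}-\ver_{i,j}\in\{0,\pm2\pi\}.
\end{equation}
The cell is a \emph{vortex} if the circulation is not zero. In that case one of its four angles has modulus at least $\pi/2$. We call $u$ \emph{periodic} if
\begin{equation}\label{eq:per}
|\hor_{0,j}|=|\hor_{N-1,j}|\quad\text{and}\quad|\ver_{i,0}|=|\ver_{i,N-1}|\qquad\text{for all }0\le i,j\le N.
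\end{equation}
Equivalently, in each row and each column the first and the last pair of spins have the same scalar product.

\subsection{The energy as a sum of squares}
Up to boundary terms and normalization, \eqref{eq:J1J3} is the energy
\[
E(u):=\frac{\eps^2}{2}\sum|u_{i,j}-2(1-\dhor)u_{i+1,j}+u_{i+2,j}|^2+\frac{\eps^2}{2}\sum|u_{i,j}-2(1-\dver)u_{i,j+1}+u_{i,j+2}|^2,
\]
where the sums run over all triples contained in the lattice. Dividing by the middle spin shows that the summands are $f_{\dhor}(\hor_{i,j},\hor_{i+1,j})$ and $f_{\dver}(\ver_{i,j},\ver_{i,j+1})$, where
\begin{equation}\label{eq:f}
f_\delta(a,b):=|e^{-\ii a}-2(1-\delta)+e^{\ii b}|^2=(\cos a+\cos b-2+2\delta)^2+(\sin b-\sin a)^2 .
\end{equation}
With $\kappa:=\sqrt{2\dver}$, the chirality field of $u$ is
\[
T(u):=\frac2\kappa\Big(\sin\frac{\hor}{2},\ \sin\frac{\ver}{2}\Big).
\]
Its restriction to $\Omega$ determines $u\in\Sz$. By our convention, a component of $T(u)$ vanishes on the last column or row of cells, where the corresponding angle is undefined. Repeating the adjacent value there would not affect any result.

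Given sequences $\eps_n,\dhor_n,\dver_n$, define $H_n$ on $L^2(\Omega;\R^2)$ by
\[
H_n(w,z):=\frac{E(u)}{\sqrt2\,\eps_n(\dver_n)^{3/2}}\qquad\text{if $(w,z)=T(u)$ on $\Omega$ for a periodic $u\in\Sz$},
\]
and by $+\infty$ otherwise. The limit functional is
\[
\Hlim(w,z):=\frac1\sigma\int_\Omega(w^2-\gamma^2)^2+(z^2-1)^2\,dx\,dy+\sigma\int_\Omega(\partial_1w)^2+(\partial_2z)^2\,dx\,dy
\]
on the set $\dom\Hlim$ of all $(w,z)\in W^{1,2}(\Omega;\R^2)$ with
\[
\partial_2w=\partial_1z,\qquad z(0,\cdot)=0,\qquad|w(0,\cdot)|=|w(1,\cdot)|,\qquad|z(\cdot,0)|=|z(\cdot,1)|.
\]
It equals $+\infty$ on the rest of $L^2(\Omega;\R^2)$.

\subsection{Main results}

\begin{theorem}[Compactness and $\Gamma$-convergence, \cite{GKZ}]\label{thm:gamma}
Assume that $\eps_n,\dhor_n,\dver_n\to0$ and
\[
\sigma_n:=\frac{\eps_n}{\sqrt{2\dver_n}}\to\sigma\in(0,\infty),\qquad\gamma_n^2:=\frac{\dhor_n}{\dver_n}\to\gamma^2\in[0,\infty).
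\]
\begin{itemize}
\item[(i)] If $\sup_nH_n(w_n,z_n)<\infty$, then a subsequence of $(w_n,z_n)$ converges in $L^2(\Omega;\R^2)$ to an element of $\dom\Hlim$.
\item[(ii)] If $(w_n,z_n)\to(w,z)$ in $L^2(\Omega;\R^2)$, then $\Hlim(w,z)\le\liminf_nH_n(w_n,z_n)$.
\item[(iii)] Every $(w,z)\in L^2(\Omega;\R^2)$ is the $L^2$-limit of a sequence with $\limsup_nH_n(w_n,z_n)\le\Hlim(w,z)$.
\end{itemize}
\end{theorem}
\begin{proof}
See Propositions \ref{prop:liminf} and \ref{prop:limsup}.
\end{proof}

\begin{theorem}[Scaling law]\label{thm:scaling}
There are $c,C>0$ such that for all $\eps\in(0,1/2)$ and $\delta=\dhor=\dver\in(0,1)$,
\[
c\,s(\eps,\delta)\le\min_{\Sz}E\le C\,s(\eps,\delta),\qquad
s(\eps,\delta):=\min\Big\{\delta^2,\ \eps\delta^{3/2}\Big(\Big|\ln\frac{\eps}{\delta^{1/2}}\Big|+1\Big),\ \eps\delta^{1/2}\Big\}.
\]
\end{theorem}
\begin{proof}
Combine \eqref{eq:s} with Propositions \ref{prop:upper} and \ref{prop:lower}.
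\end{proof}

\begin{remark}
The scaling theorem of \cite{GKZ} consists of the upper bound above and two lower bounds. The first is $c\eps\delta^{1/2}$ for $\delta\ge\overline\delta$, with a fixed $\overline\delta\in(0,1)$. The second is $c$ times the minimum of the first two entries of $s$, for $\delta<\overline\delta$ and $\eps\ge\delta$. Both are contained in Theorem \ref{thm:scaling}, because $s\ge\overline\delta^{3/2}\eps\delta^{1/2}$ in the first case and $\eps\delta^{1/2}\ge\delta^2$ in the second.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

{\bf Mixed differences.}
Korn's inequality (see for example \cite{Cia}) states that
\begin{equation}\label{eq:korn}
\|v\|_{W^{1,2}}\le C\big(\|v\|_{L^2}+\|\nabla v+\nabla v^T\|_{L^2}\big)\qquad\text{for all }v\in W^{1,2}((0,1)^2;\R^2).
\end{equation}
By scaling it holds with a uniform constant on $(0,L)^2$, where $L:=(N-1)\eps\in[1/3,1)$. Cut each cell in $(0,L)^2$ along the diagonal from its upper left to its lower right corner. Given discrete functions $p,q$ defined at least on $\{0,\dots,N-1\}^2$, let $P,Q$ be their piecewise affine interpolants on this triangulation.

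\begin{lemma}\label{lem:korn}
If $D_2p=D_1q$, then $\|(P,Q)\|_{W^{1,2}((0,L)^2)}\le C(\|p\|_2+\|q\|_2+\|D_1p\|_2+\|D_2q\|_2)$.
\end{lemma}
\begin{proof}
We apply \eqref{eq:korn} to $v=(P,-Q)$. The norms of $v$, $\partial_1P$ and $\partial_2Q$ in $L^2$ are bounded by the right-hand side of the claim. It remains to bound the off-diagonal entry $\partial_2P-\partial_1Q$. On the lower triangle of the cell $(i,j)$ it equals $D_2p_{i,j}-D_1q_{i,j}=0$. On the upper triangle it equals
\[
D_2p_{i+1,j}-D_1q_{i,j+1}=(D_1p_{i,j+1}-D_1p_{i,j})-(D_2q_{i+1,j}-D_2q_{i,j}).
\]
So its norm is at most $2\|D_1p\|_2+2\|D_2q\|_2$.
\end{proof}

{\bf Point samples.}
A function $\varphi\in W^{2,2}(\Omega)$ is continuous on $\overline\Omega$, so we may set $\varphi_{i,j}:=\varphi(i\eps,j\eps)$. The next proof is a scaling argument of Bramble--Hilbert type \cite{BH}.

\begin{lemma}\label{lem:sample}
Let $\varphi\in W^{2,2}(\Omega)$. As $\eps\to0$, the following statements hold, and so do their analogues with the two variables exchanged.
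\begin{itemize}
\item[(i)] $D_1\varphi\to\partial_1\varphi$ in $L^4$, $\ D_1D_1\varphi\to\partial_{11}\varphi$ in $L^2$, and $\eps\max|D_1D_2\varphi|\to0$.
\item[(ii)] If $|\partial_1\varphi(0,\cdot)|=|\partial_1\varphi(1,\cdot)|$, then $\sum_{j=0}^N\big(|D_1\varphi_{0,j}|-|D_1\varphi_{N-1,j}|\big)^2\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I_j:=[0,1]\cap[(j-2)\eps,(j+2)\eps]$, $B_{i,j}:=I_i\times I_j$ and $\mu_{i,j}:=\|\nabla^2\varphi\|_{L^2(B_{i,j})}$. The rectangles $B_{i,j}$ have bounded overlap, and their sides have lengths between $2\eps$ and $4\eps$. For $B=B_{i,j}$, let $\lambda$ be the affine function such that $\varphi-\lambda$ and its gradient have mean zero on $B$. After rescaling to unit size, the Poincar\'e, Sobolev and trace inequalities give
\begin{equation}\label{eq:BH}
\eps^{-1}\|\varphi-\lambda\|_{L^\infty(B)}+\eps^{-1/2}\|\nabla\varphi-\nabla\lambda\|_{L^2(\partial B)}\le C\mu_{i,j}.
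\end{equation}

(i) By \eqref{eq:BH},
\[
\eps|D_1D_1\varphi_{i,j}|\le C\mu_{i,j},\qquad\eps|D_1D_2\varphi_{i,j}|\le C\mu_{i,j},\qquad|D_1\varphi_{i,j}|\le\frac1{|B|}\int_B|\nabla\varphi|+C\mu_{i,j}.
\]
The last assertion of (i) follows since $\max\mu_{i,j}\to0$. As $W^{2,2}(\Omega)\subset W^{1,4}(\Omega)$, summing these bounds shows that the linear maps $\varphi\mapsto D_1\varphi\in L^4$ and $\varphi\mapsto D_1D_1\varphi\in L^2$ are bounded on $W^{2,2}(\Omega)$, uniformly in $\eps$. They have the stated limits on the dense subspace $C^\infty(\overline\Omega)$, hence on the whole space.

(ii) Let $m_j$ be the common mean of $|\partial_1\varphi(0,\cdot)|$ and $|\partial_1\varphi(1,\cdot)|$ over $I_j$. The segment $\{0\}\times I_j$ is a side of $B_{0,j}$. By \eqref{eq:BH}, both $|D_1\varphi_{0,j}|$ and $m_j$ lie within $C\mu_{0,j}$ of $|\partial_1\lambda|$. Using $B_{N,j}$ in the same way, we find that $|D_1\varphi_{N-1,j}|$ lies within $C\mu_{N,j}$ of $m_j$. The sum in (ii) is therefore at most $C\sum_j(\mu_{0,j}^2+\mu_{N,j}^2)$. This is bounded by a constant times the integral of $|\nabla^2\varphi|^2$ over two strips of width $3\eps$, which tends to zero.
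\end{proof}

{\bf Properties of the function $f_\delta$.}
The bound \eqref{eq:MM} below is a discrete form of the Modica--Mortola trick \cite{MM}.

\begin{lemma}\label{lem:f}
Let $\delta=1-\cos k$ with $0<k\le1/2$, and let $G(t):=\int_0^t|\tau^2-k^2|\,d\tau$. For all $a,b\in[-\pi,\pi]$,
\begin{align}
|a-b|+|a^2-k^2|+|b^2-k^2|&\le C\sqrt{f_\delta(a,b)},\label{eq:coercive}\\
|a|&\le2k+Ck^{-3}f_\delta(a,b),\label{eq:size}\\
|G(a)-G(b)|&\le Cf_\delta(a,b).\label{eq:MM}
\end{align}
\end{lemma}
\begin{proof}
Write $f=f_\delta(a,b)$. The left-hand side of \eqref{eq:coercive} is bounded, so we may assume $\sqrt f\le1/5$. The first square in \eqref{eq:f} then gives $\cos a,\cos b\ge2\cos\frac12-\frac65>\cos1$, that is, $|a|,|b|\le1$. Now the second square gives $|a-b|\le2\sqrt f$. Using the first square again, we obtain
\[
\tfrac12|a^2-k^2|\le2|\cos a-\cos k|\le\sqrt f+|a-b|\le3\sqrt f,
\]
and likewise for $b$. This proves \eqref{eq:coercive}.

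If $|a|\ge2k$, then $k^3|a|\le(a^2-k^2)^2$, which yields \eqref{eq:size}. Finally, for $\tau$ between $a$ and $b$ we have $|\tau^2-k^2|\le|a^2-k^2|+|b^2-k^2|+(a-b)^2\le C\sqrt f$. Integrating from $a$ to $b$ gives \eqref{eq:MM}.
\end{proof}

\section{Proof of the $\Gamma$-convergence result}\label{sec:gamma}

We assume the hypotheses of Theorem \ref{thm:gamma} and often omit the index $n$. Note that $\kappa=\eps/\sigma_n$. For a periodic $u\in\Sz$ let $(w_n,z_n)=T(u)$, and put
\[
(p,q):=\kappa^{-1}(\hor,\ver),\qquad(\tilde w,\tilde z):=\kappa^{-1}(\sin\hor,\sin\ver),
\]
\[
A_{i,j}:=\tfrac12\big(w_{n,i,j}^2+w_{n,i+1,j}^2\big)-\gamma_n^2,\qquad A'_{i,j}:=\tfrac12\big(z_{n,i,j}^2+z_{n,i,j+1}^2\big)-1 .
\]
Since $\cos\hor=1-\kappa^2w_n^2/2$ and $\cos\ver=1-\kappa^2z_n^2/2$, formula \eqref{eq:f} gives the exact identity
\begin{equation}\label{eq:id}
H_n(w_n,z_n)=\frac{2E(u)}{\eps\kappa^3}=\frac1{\sigma_n}\big(\|A\|_2^2+\|A'\|_2^2\big)+\sigma_n\big(\|D_1\tilde w\|_2^2+\|D_2\tilde z\|_2^2\big).
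\end{equation}
We also note that
\begin{equation}\label{eq:close}
|w_n-p|+|\tilde w-p|\le|\hor|^2|p|,\qquad|z_n-q|+|\tilde z-q|\le|\ver|^2|q|.
\end{equation}

\subsection{Compactness and lower bound}

\begin{proposition}\label{prop:liminf}
Assertions (i) and (ii) of Theorem \ref{thm:gamma} hold.
\end{proposition}
\begin{proof}
Let $H_n(w_n,z_n)\le K$ for all $n$.

\step{Step 1. All angles are small.}
Each summand $f_\delta$ of the energy is at most $K\kappa^3/\eps$, which tends to zero. By the first square in \eqref{eq:f}, the angles tend to zero uniformly. Thus for large $n$ there are no vortices, which means $D_2p=D_1q$. Moreover $|p|\le2|w_n|$ and $|D_1p|\le2|D_1\tilde w|$, and similarly for $q$. Hence \eqref{eq:id} gives
\[
\|p\|_4+\|q\|_4+\|D_1p\|_2+\|D_2q\|_2\le C.
\]

\step{Step 2. Convergence.}
By Lemma \ref{lem:korn}, the fields $(P,Q)(L\,\cdot)$ are bounded in $W^{1,2}(\Omega;\R^2)$. A subsequence converges to some $(w,z)$ weakly in this space and strongly in $L^2(\Omega;\R^2)$, and the traces converge in $L^2(\partial\Omega;\R^2)$. Now $L\to1$ and
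\[
\|p-P\|_{L^2((0,L)^2)}\le C\eps\|\nabla P\|_{L^2},\qquad\|p\|_{L^2(\R^2\setminus(0,L)^2)}\le C\eps^{1/4}\|p\|_4 .
\]
Therefore $p\to w$ in $L^2$, and in the same way $q\to z$. By \eqref{eq:close}, both $(w_n,z_n)$ and $(\tilde w,\tilde z)$ converge to $(w,z)$ in $L^2$.

\step{Step 3. The constraints.}
Moving the differences onto a test function, we deduce $\partial_2w=\partial_1z$ from $D_2p=D_1q$. Since $Q(0,\cdot)=0$, we have $z(0,\cdot)=0$. By \eqref{eq:per}, $|P(0,\cdot)|$ and $|P(L,\cdot)|$ agree at the nodes, so
\[
\int_0^L\big(|P(0,y)|-|P(L,y)|\big)^2dy\le2\eps^3\sum_{j=0}^{N-2}\big(|D_2p_{0,j}|^2+|D_2p_{N-1,j}|^2\big)\le C\eps\|\nabla P\|_{L^2}^2\to0.
\]
Hence $|w(0,\cdot)|=|w(1,\cdot)|$. The condition on $z$ follows in the same way, and (i) is proved.

\step{Step 4. The liminf inequality.}
For (ii) we may pass to a subsequence that has bounded energy and realizes the lower limit. Steps 1--3 apply to it. By Step 2, the functions $A$, $A'$, $D_1\tilde w$, $D_2\tilde z$ converge in distributions on $(0,1)^2$ to $w^2-\gamma^2$, $z^2-1$, $\partial_1w$, $\partial_2z$. The $L^2$ norm is lower semicontinuous under this convergence, so (ii) follows from \eqref{eq:id}.
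\end{proof}

\subsection{Upper bound: Construction of a recovery sequence}

\begin{proposition}\label{prop:limsup}
Assertion (iii) of Theorem \ref{thm:gamma} holds.
\end{proposition}
\begin{proof}
We may assume $(w,z)\in\dom\Hlim$, since otherwise the constant sequence works. Then $(w,z)=\nabla\varphi$ for some $\varphi\in W^{2,2}(\Omega)$ with $\varphi(0,\cdot)=0$. Let $n$ be so large that $N\ge3$.

\step{Step 1. Enforcing periodicity.}
Choose signs $\xi_i,\zeta_j\in\{\pm1\}$ with
\[
\xi_i\,D_2\varphi_{i,0}\,D_2\varphi_{i,N-1}\ge0\quad(2\le i\le N-1),\qquad\zeta_j\,D_1\varphi_{0,j}\,D_1\varphi_{N-1,j}\ge0\quad(1\le j\le N-1),
\]
and put $\zeta_0:=\zeta_1$ and $\zeta_N:=\zeta_{N-1}$. For $i\le N-1$ let $\psi_{i,j}:=\varphi_{i,j}$, with the exceptions
\[
\psi_{1,0}:=\varphi_{1,1},\qquad\psi_{1,N}:=\varphi_{1,N-1},\qquad\psi_{i,N}:=\varphi_{i,N-1}+\xi_i(\varphi_{i,1}-\varphi_{i,0})\quad(2\le i\le N-1).
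\]
Then define the last column by
\[
\psi_{N,j}:=\psi_{N-1,j}+\zeta_j\psi_{1,j}\qquad(0\le j\le N).
\]
We have $\psi_{0,j}=0$, and we claim that
\begin{equation}\label{eq:psiper}
|D_1\psi_{0,j}|=|D_1\psi_{N-1,j}|,\qquad|D_2\psi_{i,0}|=|D_2\psi_{i,N-1}|\qquad\text{for all }0\le i,j\le N.
\end{equation}
The first identity holds by construction, and so does the second for $i\le N-1$. Further, $\zeta_j\psi_{1,j}$ takes the same value at $j=0$ and $j=1$, and the same value at $j=N-1$ and $j=N$. This means that
\begin{equation}\label{eq:corner}
D_1D_2\psi_{N-1,0}=D_1D_2\psi_{N-1,N-1}=0 .
\end{equation}
So column $N$ has the same first and last increment as column $N-1$, which proves \eqref{eq:psiper}.

\step{Step 2. The correction is negligible.}
Let $\rho_{i,j}:=\psi_{i,j}-\varphi_{i,j}$. We show that
\begin{equation}\label{eq:rho}
\sum_{i,j}\rho_{i,j}^2=o(\eps^2).
\end{equation}
By the choice of the signs, for $2\le i\le N-1$ and $1\le j\le N-1$,
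\[
|\rho_{i,N}|=\eps\big||D_2\varphi_{i,0}|-|D_2\varphi_{i,N-1}|\big|,\qquad|\rho_{N,j}|=\eps\big||D_1\varphi_{0,j}|-|D_1\varphi_{N-1,j}|\big|.
\]
These entries contribute $o(\eps^2)$ by Lemma \ref{lem:sample}(ii). Only four other entries can be nonzero. Since $\varphi_{0,j}=0$, the entries $\rho_{1,0}$ and $\rho_{1,N}$ are bounded by $\eps^2\max|D_1D_2\varphi|$, which is $o(\eps)$ by Lemma \ref{lem:sample}(i). In each of the two corner cells in \eqref{eq:corner} we have $\eps^2D_1D_2\rho=-\eps^2D_1D_2\varphi=o(\eps)$, and $\rho=o(\eps)$ at three of the four vertices. Hence $\rho_{N,0}$ and $\rho_{N,N}$ are $o(\eps)$ too, and \eqref{eq:rho} follows.

By \eqref{eq:rho}, the first differences of $\rho$ tend to zero uniformly, and its second differences tend to zero in $L^2$. Together with Lemma \ref{lem:sample}(i) this gives
\begin{equation}\label{eq:psiconv}
(D_1\psi,D_2\psi)\to(w,z)\ \text{ in }L^4,\qquad(D_1D_1\psi,D_2D_2\psi)\to(\partial_1w,\partial_2z)\ \text{ in }L^2 .
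\end{equation}

\step{Step 3. Conclusion.}
Put $u:=\ii\exp(\ii\kappa\psi/\eps)\in\Sz$. For $r=1,2$ we have $\kappa\max|D_r\psi|\le\kappa\eps^{-1/2}\|D_r\psi\|_4\to0$. So for large $n$ we have $(p,q)=(D_1\psi,D_2\psi)$, and the angles tend to zero uniformly. By \eqref{eq:psiper}, $u$ is periodic. By \eqref{eq:close} and \eqref{eq:psiconv}, $(w_n,z_n):=T(u)\to(w,z)$ in $L^4$. Consequently $\|A\|_2^2\to\int_\Omega(w^2-\gamma^2)^2$ and $\|A'\|_2^2\to\int_\Omega(z^2-1)^2$. Finally, $|D_1\tilde w|\le|D_1D_1\psi|$ and $|D_2\tilde z|\le|D_2D_2\psi|$, because the sine is $1$-Lipschitz. The claim now follows from \eqref{eq:id} and \eqref{eq:psiconv}.
\end{proof}

\section{Proof of the scaling law}\label{sec:scaling}

Let $\dhor=\dver=\delta=1-\cos k$ with $k\in(0,\pi/2)$. We work with $F:=2\eps^{-2}E$, the plain sum of all terms $f_\delta$. We have $k\sim\delta^{1/2}$ and $N\sim1/\eps$, and $\min\{t,1+|\ln t|\}\sim\ln(1+t)$ for $t>0$. Taking $t=\delta^{1/2}/\eps\sim kN$ shows that
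\begin{equation}\label{eq:s}
\eps^{-2}s(\eps,\delta)\sim S:=\min\{k^3N\ln(1+kN),\ kN\}.
\end{equation}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
There holds $\min_{\Sz}F\le CS$.
\end{proposition}
\begin{proof}
Write $R:=kN$. All competitors have the form $u_{i,j}=U(ki,kj)$ for a map $U\colon\R^2\to\mathbb S^1$ with $U(0,\cdot)=\ii$. A summand of $F$ based at $(i,j)$ involves three points on a segment $J$ of length $2k<4$ starting at $(ki,kj)$. It vanishes if $U$ is a constant multiple of $e^{\ii(\pm x\pm y)}$ on $J$. If $U$ is smooth near $J$, then Taylor's formula and $2\delta\le k^2$ bound it by
\begin{equation}\label{eq:taylor}
k^4\big(1+\sup\nolimits_J|\nabla^2U|\big)^2 .
\end{equation}

\step{Ferromagnet.}
For $U=\ii$ we get $F\le Ck^4N^2$, which is at most $CS$ if $R\le1$. From now on let $R\ge1$.

\step{Branching.}
With $d_m(y):=\dist(y,2^m\Z)$, define
\[
\Phi(x,y):=\begin{cases}
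0&\text{if }x\le1,\\
(x-1)\,d_1(y)&\text{if }1\le x\le2,\\
\min\{x-2^m+d_m(y),\ 2^{m+1}-x+d_{m+1}(y)\}&\text{if }2^m\le x\le2^{m+1},\ m\ge1.
\end{cases}
\]
Since $d_m\le2^{m-1}$, both adjacent definitions give $d_m(y)$ on the line $x=2^m$. Thus $\Phi$ is Lipschitz. In the $m$-th strip $2^m\le x\le2^{m+1}$, it is locally affine with gradient $(\pm1,\pm1)$ away from the lines on which one of $x$, $y$, $x+y$, $x-y$ belongs to $2^{m-1}\Z$. Let $\Sigma$ be the union of $\{x\le2\}$ and of the parts of these lines in their respective strips.

Let $\chi$ be a standard mollifier supported in the unit disc, and put $U:=\ii\exp(\ii\,\Phi*\chi)$. Then $U(0,\cdot)=\ii$ and $|\nabla^2U|\le C$. Every summand is at most $Ck^4$ by \eqref{eq:taylor}, and it vanishes unless $(ki,kj)$ is within distance $5$ of $\Sigma':=\Sigma\cap[-5,R+5]^2$.

At most $C\ln(1+R)$ strips meet $\Sigma'$. The part of $\Sigma'$ in the $m$-th strip consists of at most $C2^{-m}R$ segments of length at most $C2^m$, so its $7$-neighborhood has area at most $CR$. The same area bound holds for the part in $\{x\le2\}$. The squares of side $k$ centered at the points $(ki,kj)$ in question do not overlap and lie in these neighborhoods. So at most $Ck^{-2}R\ln(1+R)$ summands are nonzero, and $F\le Ck^3N\ln(1+kN)$.

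\step{Vortices.}
Fix a smooth nondecreasing function $\eta$ with $\eta(x)=0$ for $x\le0$, $\eta(x)=x$ near $1/2$, and $\eta(x)=1$ for $x\ge1$. Let
\[
g(x,y):=1-\eta(x)+\eta(x)e^{\ii y},\qquad\text{so that}\qquad|g|^2=\cos^2\tfrac y2+(1-2\eta(x))^2\sin^2\tfrac y2 .
\]
The zero set of $g$ is $Z:=\{1/2\}\times(\pi+2\pi\Z)$. For $0\le x\le5$ we have
\[
1\ge|g|\ge\max\{|1-2\eta(x)|,|\cos\tfrac y2|\}\ge c\dist((x,y),Z).
\]
Put $U:=\ii e^{\ii x}g/|g|$ outside $Z$ and $U:=\ii$ on $Z$. Then $U(0,\cdot)=\ii$, and $|\nabla^2U|\le C\dist(\cdot,Z)^{-2}$ for $0\le x\le5$. For $x\ge1$ we have $U=\ii e^{\ii(x+y)}$, so only summands with $ki<1$ contribute.

For such a summand let $r:=\dist((i,j),k^{-1}Z)$, and note that $r\le C/k$. If $r\ge4$, then $\dist(J,Z)\ge kr/2$, and \eqref{eq:taylor} is at most $Cr^{-4}$. If $r<4$, we use that no summand exceeds $16$. In both cases the summand is at most $C(1+r)^{-4}$. At most $CR$ points of $k^{-1}Z$ are nearest to a lattice point, and $\sum_{\nu\in\Z^2}(1+|\nu-a|)^{-4}\le C$ for every $a\in\R^2$. Hence $F\le CR=CkN$.
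\end{proof}

\subsection{Lower bound}

We first show that a chain of spins with little energy turns steadily in one direction.

\begin{lemma}\label{lem:chain}
Let $k\le1/2$, $\ell\ge2$ and $\theta_1,\dots,\theta_\ell\in[-\pi,\pi]$, and put $W:=\sum_{r<\ell}f_\delta(\theta_r,\theta_{r+1})$. Then
\[
\frac{k\ell}{2}\le\Big|\sum_{r=1}^\ell\theta_r\Big|+Ck^{-3}(1+k\ell)W .
\]
\end{lemma}
\begin{proof}
Let $c_0>0$ be a small universal constant. If $W\ge c_0k^4\ell/(1+k\ell)$, the claim holds with $C=1/c_0$. Otherwise $W\le c_0k^4\ell$ and $W\le c_0k^3$. By the first bound, some summand of $W$ is at most $2c_0k^4$. For small $c_0$, estimate \eqref{eq:coercive} then provides an angle of modulus at least $3k/4$. After changing all signs if necessary, this angle is positive. By the second bound and \eqref{eq:MM}, any two of the numbers $G(\theta_r)$ differ by at most $Cc_0k^3$. The function $G$ is strictly increasing, and $G(3k/4)-G(k/2)\ge7k^3/64$. For small $c_0$ it follows that $\theta_r\ge k/2$ for all $r$.
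\end{proof}

\begin{proposition}\label{prop:lower}
Every $u\in\Sz$ satisfies $F(u)\ge cS$.
\end{proposition}
\begin{proof}
The boundary column alone gives $F\ge4\delta^2(N-1)\ge ck^4N$. This proves the claim if $k>1/2$, and also if $N<16$, because $S\le k^4N^2$. So let $k\le1/2$ and $N\ge16$.

Denote by $F^{hor}_j$ the sum of the horizontal terms in row $j$, by $F^{ver}_i$ the sum of the vertical terms in column $i$, and by $V$ the number of vortices. Each vortex has an angle of modulus at least $\pi/2$. By \eqref{eq:coercive}, a summand containing that angle is at least $c$. Each summand is charged by at most four cells, so
\begin{equation}\label{eq:V}
V\le CF.
\end{equation}
Put $m:=\lceil\min\{1/k,N/8\}\rceil$, and let $\ell_i:=16i+m$ for $0\le i\le N/64$. Then $2\le\ell_i\le N/2$ and $1+k\ell_i\le16(1+ki)$.

\step{Step 1. One rectangle.}
Fix $i$, write $\ell=\ell_i$, and let $0\le j\le N-\ell$. Let $V_j$ be the number of vortices in the rectangle of indices $[0,i]\times[j,j+\ell]$, and let $W_j$ be the sum of the vertical terms along its right side. We add the circulations \eqref{eq:circ} over the cells of the rectangle. The angles on its left side vanish, so by \eqref{eq:size}
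\begin{align*}
\Big|\sum_{r=j}^{j+\ell-1}\ver_{i,r}\Big|&\le\sum_{r=0}^{i-1}\big(|\hor_{r,j}|+|\hor_{r,j+\ell}|\big)+2\pi V_j\\
&\le4ki+Ck^{-3}\big(F^{hor}_j+F^{hor}_{j+\ell}\big)+2\pi V_j .
\end{align*}
Since $4ki\le k\ell/4$, Lemma \ref{lem:chain} yields
\begin{equation}\label{eq:rect}
\frac{k\ell}{4}\le Ck^{-3}(1+k\ell)W_j+Ck^{-3}\big(F^{hor}_j+F^{hor}_{j+\ell}\big)+2\pi V_j .
\end{equation}

\step{Step 2. Summation over the translates.}
There are at least $N/2$ values of $j$, and
\[
\sum_jW_j\le\ell F_i^{ver},\qquad\sum_j\big(F^{hor}_j+F^{hor}_{j+\ell}\big)\le2F,\qquad\sum_jV_j\le\ell V.
\]
We sum \eqref{eq:rect} over $j$ and multiply by $k^3/(\ell(1+k\ell))$ to obtain
\begin{equation}\label{eq:column}
\frac{k^4N}{1+k\ell_i}\le C\Big(F^{ver}_i+\frac{F}{\ell_i(1+k\ell_i)}+\frac{k^3V}{1+k\ell_i}\Big).
\end{equation}

\step{Step 3. Summation over the columns.}
The $\ell_i$ are distinct integers in $[m,N]$. By the choice of $m$,
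\[
\sum_i\frac1{\ell_i(1+k\ell_i)}\le\min\Big\{\frac Nm,\frac2{km}\Big\}\le8 .
\]
Furthermore,
\[
\Lambda:=\sum_i\frac1{1+k\ell_i}\ge\frac1{16}\int_0^{N/64}\frac{dx}{1+kx}\ge\frac ck\ln(1+kN).
\]
Summing \eqref{eq:column} over $i$ gives $k^4N\Lambda\le C(F+k^3\Lambda V)$. Therefore
\begin{equation}\label{eq:alternative}
F\ge ck^3N\ln(1+kN)\qquad\text{or}\qquad V\ge ckN .
\end{equation}
In view of \eqref{eq:V}, either case gives $F\ge cS$.
\end{proof}

\begin{remark}[Number of vortices]
Suppose that $k\le1/2$ and that $k^2\ln(1+kN)$ exceeds a sufficiently large universal constant. A minimizer has $F\le CkN$ by Proposition \ref{prop:upper}, which rules out the first case of \eqref{eq:alternative}. The second case and \eqref{eq:V} then show that every minimizer has $V\sim kN\sim\delta^{1/2}/\eps$ vortices.
\end{remark}

\end{document}
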